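\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\inn}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The global Bj\"orling problem for CMC surfaces]{The Bj\"orling problem for constant mean curvature surfaces: non-analytic data and complete solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

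\begin{abstract}
Brander and Dorfmeister solved Bj\"orling's problem for surfaces of constant mean curvature $H\neq0$ in a neighbourhood of a real analytic curve. We treat data of class $C^1$, both locally and globally. Locally, we give a necessary and sufficient condition for a solution to exist on one side of the curve. Globally, we prove that the problem can be solved, up to any prescribed error function, by a complete conformal immersion of any given open Riemann surface, under two hypotheses on the curve, neither of which can be dropped. In particular, Runge's theorem holds for these surfaces, and every open Riemann surface admits a complete conformal immersion into $\E^3$ with constant mean curvature $H$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the following question.

\begin{problem}\label{prob}
Let $M$ be a connected open Riemann surface. Let $\Gamma\subset M$ be a smooth one-dimensional submanifold which is a closed subset; it may be disconnected and may have end points. Let $f_0:\Gamma\to\E^3$ be a regular $C^1$ map, let $n$ be a continuous unit vector field along $f_0$ orthogonal to $\dd f_0$, and let $H\ne0$. We seek a conformal immersion $f$ of constant mean curvature (CMC) $H$, with unit normal $N$, such that $f=f_0$ and $N=n$ along $\Gamma$. When does $f$ exist near $\Gamma$? How nearly can the conditions be met by a complete immersion of all of $M$?
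\end{problem}

The \emph{Bj\"orling data} $(f_0,n)$ prescribe $f$ and $\partial f$ along $\Gamma$. Indeed, $\partial f$ must be the $(1,0)$-form $\phi$ determined by
\begin{equation}\label{phi}
\phi(v)=\tfrac12\big(\dd f_0(v)-i\,n\times \dd f_0(v)\big),\qquad v\in T\Gamma .
\end{equation}
For $H=0$, Schwarz's solution is to extend $\phi$ holomorphically and take $2\Re\int\phi$.

For $H\neq0$, Brander and Dorfmeister \cite[Theorem 3.1]{BD} showed that real analytic data on an interval of $\R\subset\C$ have a unique solution on some neighbourhood of the interval. They obtained it from the loop group representation of Dorfmeister, Pedit and Wu (DPW) \cite{DPW}. Later versions, for instance for constant Gauss curvature \cite{Bra} and for prescribed mean curvature \cite{Bue}, also assume analytic data and give solutions near the curve.

A global theory exists for minimal surfaces. Runge and Mergelyan theorems on arbitrary open Riemann surfaces are due to Alarc\'on, L\'opez and Forstneri\v c \cite{AL,AFL}, and approximation along non-compact curves to Castro-Infantes and Chenoweth \cite{CC}. There are related results for CMC~$1$ surfaces in hyperbolic space \cite{ACH} and for maximal surfaces \cite{San}. All these surfaces have finite dimensional Weierstrass representations, with finitely many period conditions on each closed curve. For $H\neq0$ in $\E^3$, each closed curve imposes a condition in a loop group. Complete examples with non-trivial topology are known, notably from gluing \cite{Kap} and from the implicit function theorem near degenerate DPW potentials \cite{Tra}. We know of no earlier result that allows an arbitrary conformal structure, and of no Runge theorem in this setting.

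\subsection{Results of this article}

\subsubsection{Exact solutions without analyticity}
Theorem \ref{exact} extends the theorem of \cite{BD} to all data in Problem \ref{prob} on a real interval. An explicit nonlinear transform takes $\phi$ to another form $\nu$ along the curve. A solution exists on one side of the curve if and only if $\nu$ extends holomorphically to that side. The solution is unique and is given by a formula. For analytic data, it exists on every symmetric simply connected domain on which Schwarz's minimal surface is immersed.

\subsubsection{Complete solutions on arbitrary Riemann surfaces}
Exact solutions may fail to exist locally for smooth data, and globally for analytic data (Examples \ref{ex1} and \ref{ex2}). Our main result, Theorem \ref{main}, shows that these obstructions disappear once any positive error is allowed. Call a relatively compact component of $M\setminus S$ a \emph{hole} of the closed set $S$. \emph{If $\Gamma$ has no holes, then for every positive continuous function $\epsilon$ there is a conformal CMC $H$ immersion $f:M\to\E^3$ with}
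\[
|f-f_0|<\epsilon,\qquad |\partial f-\phi|<\epsilon|\phi|\qquad\text{on }\Gamma .
\]
\emph{If $f_0$ has infinite length along every divergent path in $\Gamma$, for example if $\Gamma$ is compact, then $f$ can be chosen complete.} Neither hypothesis can be removed. One may at the same time approximate a given CMC surface on a compact domain.

\subsubsection{Methods}
Putting a loop group frame along the curve is the idea of \cite{BD}, where the Birkhoff splitting of this frame is used to prove uniqueness. We use based frames, as in Uhlenbeck \cite{Uhl}, so that $n$ need not be differentiable. The global argument follows the scheme used for minimal surfaces in \cite{AF1,AFL,CC}, and it needs two new steps. Lemma \ref{periods} shows that the monodromy problem can be solved by the implicit function theorem, the tool of \cite{Tra}, at \emph{every} CMC surface. It replaces the period dominating sprays of \cite{AF1}. Lemma \ref{barrier} gives completeness. It uses the spinor perturbation of Alarc\'on and Forstneri\v c \cite{AF2}, together with a uniform bound on the Iwasawa factor.

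\section{Based frames and the DPW method}

This section collects standard material, in the gauge that we need.

\subsection{Null forms}
Identify $\E^3$ with $\mathfrak{su}(2)$, so that $\langle X,Y\rangle=-\frac12\operatorname{tr}(XY)$ and $[X,Y]=2X\times Y$. The complexification is $\mathfrak{sl}(2,\C)$, with conjugation $\bar X=-X^*$ and $\langle X,X\rangle=\det X$. Matrices are measured in the operator norm, which extends the norm of $\E^3$.

A \emph{null form} is a nowhere vanishing $\mathfrak{sl}(2,\C)$-valued $(1,0)$-form of determinant zero. A map $f$ is a conformal immersion exactly when $\partial f$ is a null form, and its line element is then $|\partial f|$. By \eqref{phi}, Bj\"orling data are the same as pairs $(f_0,\phi)$, where $\phi$ is a continuous null form along $\Gamma$ and $\dd f_0=\phi+\bar\phi$ on $T\Gamma$.

Put $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $q(s)=ss^{t}j$ for $s\in\C^2$. Then $q$ is a double cover from $\C^2\setminus\{0\}$ onto the non-zero null matrices, and
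\[
|q(s)|=|s|^2,\qquad Aq(s)A^{-1}=q(As)\quad\text{for }A\in SL(2,\C).
\]

A conformal immersion has mean curvature $H$ if and only if $f_{xx}+f_{yy}=2Hf_x\times f_y$. Replacing $f$ by $Hf/2$, \emph{we assume from now on that $H=2$}. A \emph{CMC immersion} will mean a conformal immersion with this mean curvature.

\subsection{The loop group and the Sym formula}
Let $\G$ be the Hilbert Lie group of loops $\mathbb S^1\to SL(2,\C)$ of Sobolev class $W^{2,2}$, with Lie algebra $\g$. These loops are $C^1$ in the parameter $\lambda$. Let $\G^+$ and $\g^+$ consist of the loops which extend holomorphically to $|\lambda|<1$. We write $B(0)$ for the value of $B\in\G^+$ at $\lambda=0$. The group $\G^+$ is connected, as one sees from $B(t\lambda)$, $0\le t\le1$. Let $\G^-$ consist of the loops which extend holomorphically to $|\lambda|>1$ with value $I$ at $\infty$. Let $\Omega$ be the group of $SU(2)$-valued loops with $F(1)=I$.

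\begin{theorem}[Iwasawa decomposition \cite{PS,DPW}]
The multiplication map $\Omega\times\G^+\to\G$ is a diffeomorphism.
\end{theorem}

By the inverse function theorem, loops near $I$ also have a smooth Birkhoff splitting in $\G^-\cdot\G^+$. Define the Sym map $\sym:\G\to\E^3$ by
\[
\sym(FB)=-i\,\partial_\lambda F|_{\lambda=1},\qquad F\in\Omega,\ B\in\G^+ .
\]
Its restriction to $\Omega$ is a homomorphism. We denote the kernel by $\Omega_0$, and the Lie algebra of $\Omega_0$ by $\kk$. Thus $\Omega_0$ is normal in $\Omega$, and $\sym(U\Phi)=\sym(\Phi)$ for $U\in\Omega_0$ and $\Phi\in\G$.

To a null form $\phi$ we associate the form
\[
\alpha_\phi=i(1-\lambda^{-1})\phi+i(\lambda-1)\bar\phi ,
\]
which takes values in the Lie algebra of $\Omega$. A \emph{frame} for $\phi$, along a curve or on a domain, is an $\Omega$-valued solution of $F^{-1}\dd F=\alpha_\phi$. Differentiating at $\lambda=1$ gives
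\begin{equation}\label{dsym}
\dd\,\sym(F)=\phi+\bar\phi .
\end{equation}
If $\phi=\partial f$, then
\begin{equation}\label{flat}
\dd\alpha_\phi+\alpha_\phi\wedge\alpha_\phi=\tfrac i4(\lambda+\lambda^{-1}-2)(f_{xx}+f_{yy}-4f_x\times f_y)\,\dd z\wedge\dd\bar z .
\end{equation}
So frames exist locally on a conformally immersed surface exactly when it is CMC.

\subsection{Potentials}
A \emph{potential} is a $(1,0)$-form
\[
\xi=-i\lambda^{-1}\nu+\xi_+ ,
\]
where $\nu$ is a null form independent of $\lambda$, and $\xi_+$ takes values in $\g^+$.

\begin{lemma}\label{dpw}
Let $\Phi^{-1}\dd\Phi=\xi$ be a continuous potential, along a curve or on a domain, and let $\Phi=FB$ be the Iwasawa decomposition. Then $F$ is a frame for
\[
\phi=B(0)\,\nu\,B(0)^{-1}.
\]
On a domain, $f=\sym(\Phi)$ is a CMC immersion with $\partial f=\phi$.
\end{lemma}

\begin{proof}
The form $F^{-1}\dd F=B\xi B^{-1}-\dd B\,B^{-1}$ is congruent to $-i\lambda^{-1}\phi$, and hence to $\alpha_\phi$, modulo $\g^+$. Both forms take values in the Lie algebra of $\Omega$, which meets $\g^+$ only in $0$. So they are equal. On a domain $\Phi$ is holomorphic, hence smooth, and we apply \eqref{dsym} and \eqref{flat}.
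\end{proof}

\section{Exact solution of the Bj\"orling problem}

Let $(f_0,\phi)$ be Bj\"orling data on an open interval $J\subset\R\subset\C$, and fix $x_0\in J$. Let $F_0$ be the frame for $\phi$ along $J$ with $F_0(x_0)=I$. Near $x_0$, split $F_0=F_-F_+$ with $F_\pm\in\G^\pm$. Explicitly, if $\pi_+$ is the projection onto non-negative powers of $\lambda$, then $\pi_+(F_0F_+^{-1})=I$, so
\[
F_+^{-1}=\sum_{k\ge0}T^k(I),\qquad T(Y)=\pi_+\big((I-F_0)Y\big).
\]
The \emph{transform of $\phi$ at $x_0$} is the continuous null form
\[
\nu=F_+(0)\,\phi\,F_+(0)^{-1},
\]
defined on an interval around $x_0$. The form $F_-^{-1}\dd F_-=F_+\alpha_\phi F_+^{-1}-\dd F_+F_+^{-1}$ contains only negative powers of $\lambda$. Therefore
\begin{equation}\label{norm}
F_-^{-1}\dd F_-=-i\lambda^{-1}\nu .
\end{equation}
Thus $\nu$ is the boundary value that the normalized potential of \cite{DPW} would have to take. It can also be read as the form \eqref{phi} of a minimal Bj\"orling problem; compare the correspondence between CMC and minimal surfaces in \cite{BD2}.

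A \emph{half-disc} at $x_0$ is a set $\{|z-x_0|<r,\ \Im z\ge0\}$ whose real segment lies in $J$. The lower side is treated in the same way. A \emph{solution} on a half-disc is a $C^1$ map $f$ which is a CMC immersion in the interior and satisfies $(f,\partial f)=(f_0,\phi)$ on the real segment.

\begin{theorem}\label{exact}
Let $(f_0,\phi)$ be Bj\"orling data on $J$, with $f_0$ of class $C^1$ and $\phi$ continuous.
\begin{enumerate}
\item There is a solution on some half-disc at $x_0$ if and only if the transform $\nu$ at $x_0$ extends continuously to some half-disc at $x_0$, holomorphically in the interior. Near $x_0$ the solution is
\begin{equation}\label{formula}
f=f_0(x_0)+\sym(\Phi),\qquad \Phi^{-1}\dd\Phi=-i\lambda^{-1}\nu,\quad\Phi(x_0)=I.
\end{equation}
\item Two solutions on the same half-disc coincide. If the condition in \textup{(1)} holds at every point of $J$, there is a solution on a one-sided neighbourhood of $J$.
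\item Suppose that $\phi$ extends holomorphically, without zeros, to a simply connected domain $\Sigma\supset J$ symmetric about $\R$. Then there is a solution on all of $\Sigma$.
\item There is a solution on a full neighbourhood of $x_0$ if and only if the data are real analytic near $x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A form which is continuous on a half-disc and flat in the interior can be integrated to a map that is $C^1$ up to the real segment. Indeed, path independence follows by translating paths into the interior and passing to the limit. We also use the fact that a holomorphic function which vanishes continuously on a real interval is zero.

Item (1): Let $f$ be a solution, and let $F$ be the frame for $\partial f$ with $F(x_0)=I$. It extends $F_0$. Split $F=F_-F_+$ on a smaller half-disc. The computation leading to \eqref{norm} gives $F_-^{-1}\dd F_-=-i\lambda^{-1}\tilde\nu$, where $\tilde\nu=F_+(0)\,\partial f\,F_+(0)^{-1}$ is continuous and extends $\nu$. As $\tilde\nu$ has type $(1,0)$, both $F_-$ and $\tilde\nu$ are holomorphic in the interior. By \eqref{dsym}, $f-f_0(x_0)=\sym(F)=\sym(F_-)$, which is \eqref{formula}.

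Conversely, suppose that $\nu$ extends. Its determinant vanishes on the real segment, so it is a null form near $x_0$. Define $f$ by \eqref{formula}. It is $C^1$, and by Lemma \ref{dpw} it is a CMC immersion in the interior. On the real segment, \eqref{norm} gives $\Phi=F_-=F_0F_+^{-1}$, and this is the Iwasawa decomposition of $\Phi$. Hence $f=f_0$ and $\partial f=F_+(0)^{-1}\nu F_+(0)=\phi$ there.

Item (2): The extension of $\nu$ is unique, so two solutions agree near $x_0$ by \eqref{formula}. CMC immersions are real analytic, so the solutions agree on the whole half-disc. For the same reason, solutions on overlapping half-discs agree on the overlap.

Item (3): Write the extension as $\phi=\psi(z)\dd z$. Then
\[
\xi=i\big((1-\lambda^{-1})\psi(z)+(\lambda-1)\overline{\psi(\bar z)}\,\big)\dd z
\]
is a holomorphic potential on $\Sigma$ which restricts to $\alpha_\phi$ on $J$. It is the boundary potential of \cite{BD} in our gauge. The solution of $\Phi^{-1}\dd\Phi=\xi$ with $\Phi(x_0)=I$ equals $F_0$ on $J$. By Lemma \ref{dpw}, $f_0(x_0)+\sym(\Phi)$ solves the problem.

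Item (4): This follows from (3) and the analyticity of CMC immersions.
\end{proof}

\begin{example}\label{ex1}
Let $b(z)=\sum_k2^{-k}e^{i4^kz}$ for $\Im z\ge0$, and let $\nu=q\big((1,b)^t\big)\dd z$. Formula \eqref{formula} with $x_0=0$ defines a CMC immersion of the upper half-plane which is $C^1$ up to $\R$. Its Bj\"orling data have transform $\nu$ at $0$. They are not analytic near $0$, since $b$ is nowhere differentiable on $\R$.

On the other hand, take smooth data which agree with some analytic data for $x\le0$, but on no interval $[0,r)$. By items (2) and (4) and analytic continuation, they have no solution on either side near $0$.
\end{example}

\section{The monodromy problem and approximation on compact sets}

We use the following classical facts about an open Riemann surface $D$.
\begin{itemize}
\item There are holomorphic $1$-forms on $D$ without zeros, and there are holomorphic $1$-forms with any prescribed periods \cite{For}.
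\item (Runge--Mergelyan theorem \cite{Bis,AFL}.) Let $S\subset D$ be compact with finitely many holes, and choose a point in each hole. Every continuous function on $S$ which is holomorphic in $\inn S$ is a uniform limit of meromorphic functions on $D$ with poles only at the chosen points.
\item (Oka--Grauert principle \cite{Bun}.) A holomorphic principal bundle over $D$, whose structure group is a complex Banach Lie group, is holomorphically trivial if it is topologically trivial.
\end{itemize}

\subsection{Data on admissible sets}
A compact set $S\subset M$ is \emph{admissible} if it is the union of a smoothly bounded compact domain $K$, possibly empty or disconnected, and a finite graph with smooth edges which meets $K$ only at vertices. \emph{CMC data} on $S$ consist of a continuous map $f:S\to\E^3$ and a continuous null form $\phi$ along $S$, subject to two conditions. On $K$ we have $(f,\phi)=(g,\partial g)$ for a CMC immersion $g$ of a neighbourhood of $K$. Along the edges we have $\dd f=\phi+\bar\phi$. We use the same definition for sets of the form $K\cup\Gamma$.

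Let $S$ be connected, with base point $p_0$. The frame for $\phi$ with $F(p_0)=I$ is multivalued. By \eqref{dsym} we have $\sym(F)=f-f(p_0)$, so the monodromy of $F$ lies in $\Omega_0$.

\begin{lemma}\label{gauge}
There is a single-valued continuous map $B:S\to\G^+$ such that $\Phi=FB$ satisfies $\Phi^{-1}\dd\Phi=\xi$ along $S$, where $\xi$ is a continuous potential on $S$, holomorphic in $\inn S$. For a CMC immersion of an open Riemann surface $D$, the same holds on all of $D$, with $B$ smooth.
\end{lemma}

\begin{proof}
The second assertion is essentially in \cite{DPW,DH}. Near any $p\in D$, split $F(p)^{-1}F=F_-F_+$ and put $B_p=F_+^{-1}$. This does not depend on the branch of $F$, and $FB_p$ is holomorphic as in the proof of Theorem \ref{exact}. So the maps $B_p^{-1}B_{p'}$ form a holomorphic $\G^+$-valued cocycle. It is topologically trivial, because $\G^+$ is connected and $D$ has the homotopy type of a graph. Hence $B_p^{-1}B_{p'}=G_pG_{p'}^{-1}$ with holomorphic $\G^+$-valued maps $G_p$, and we take $B=B_pG_p$. Then
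\begin{equation}\label{xi}
\xi=B^{-1}\alpha_\phi B+B^{-1}\dd B
\end{equation}
is a holomorphic potential.

For the first assertion, apply this near each component of $K$. At vertices outside $K$, put $B=I$ and $\xi=-i\lambda^{-1}\phi$. At every vertex, $\xi-B^{-1}\alpha_\phi B$ now takes values in $\g^+$. So we can extend $B$ over each edge as a $C^1$ path in $\G^+$, with end derivatives chosen so that \eqref{xi} holds at both ends on the tangent vector. Then \eqref{xi} defines $\xi$ along the edge.
\end{proof}

\subsection{Closing the monodromy}
Let $C$ be a connected finite graph which is a deformation retract of an open Riemann surface $D$, with $p_0\in C$. Suppose that CMC data are given on $C$, with $\Phi=FB$ and $\xi$ as in Lemma \ref{gauge}. For a continuous $\g$-valued form $\xi'$ on $C$, we always solve $\dd\Phi'=\Phi'\xi'$ with $\Phi'(p_0)=\Phi(p_0)$. The \emph{monodromy} of $\xi'$ along a loop at $p_0$ is $\Phi'(\mathrm{end})\Phi(p_0)^{-1}$. If all monodromies lie in $\Omega_0$, then $\sym(\Phi')$ and the $\G^+$-factor of $\Phi'$ are single-valued.

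\begin{lemma}\label{periods}
There are finitely many holomorphic $1$-forms $\omega_l$ on $D$ with the following property. If $\xi_k\to\xi$ uniformly on $C$, then there are $\eta_{k,l}\in\g^+$, tending to $0$ as $k\to\infty$, such that $\xi_k+\sum_l\eta_{k,l}\,\omega_l$ has monodromy in $\Omega_0$ for all large $k$.
\end{lemma}

\begin{proof}
We first claim that, if $x$ is an interior point of an edge and $y\ne x$ is close enough to $x$ on this edge, then
\begin{equation}\label{span}
\kk+\Ad_{\Phi(x)}\g^++\Ad_{\Phi(y)}\g^+=\g .
\end{equation}
We have $\Ad_\Phi\g^+=\Ad_F\g^+$, and $\Ad_\Omega$ preserves $\kk$. So we must show that $\kk+\g^++\Ad_U\g^+=\g$, where $U=F(x)^{-1}F(y)$.

The derivative $\ell:\g\to\E^3$ of $\sym$ at $I$ has kernel $\kk+\g^+$. For constant $X$ it satisfies $\ell(-i\lambda^{-1}X)=X+\bar X=2\Re X$. Let $t$ be the difference between the parameters of $y$ and $x$, and let $v$ be the tangent vector at $x$. Then $U=I+t\alpha_\phi(v)+o(t)$. For constant $X\in\mathfrak{sl}(2,\C)\subset\g^+$ we get
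\[
\ell(\Ad_UX)=2t\,\Re[\phi(v),X]+o(t)|X| .
\]
The image of $X\mapsto[\phi(v),X]$ is $\phi(v)^\perp=\C\phi(v)+\C n$, and its real part is all of $\E^3$. So $\ell(\Ad_U\g^+)=\E^3$ for small $t\neq0$. This proves \eqref{span}.

Choose a spanning tree of $C$, and let $I_1,\dots,I_m$ be the remaining edges. There are generators $\gamma_1,\dots,\gamma_m$ of $\pi_1(C,p_0)$ such that $\gamma_a$ traverses $I_a$ once and otherwise stays in the tree. Let $\mu_a(\xi')$ be the monodromy along $\gamma_a$. It depends smoothly on $\xi'$ in the uniform norm, and its variation at $\xi$ is
\begin{equation}\label{var}
\delta\mu_a\,\mu_a^{-1}=\int_{\gamma_a}\Ad_\Phi(\delta\xi).
\end{equation}
Choose points $x_a,y_a\in I_a$ satisfying \eqref{span}. Let $\omega_1,\dots,\omega_{2m}$ be, for the moment, non-negative bump forms on $C$ of integral one, concentrated near these $2m$ points. With $\delta\xi=\sum\eta_l\omega_l$, formula \eqref{var} defines a bounded real linear map
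\[
\mathcal L:(\g^+)^{2m}\to(\g/\kk)^m .
\]
As the bumps concentrate, $\mathcal L$ converges in norm to an operator which is surjective by \eqref{span}. Surjectivity is an open condition for operators between Hilbert spaces, so $\mathcal L$ is surjective for narrow bumps. The graph $C$ has no holes in $D$. We may therefore replace the $\omega_l$ by holomorphic forms on $D$ which are uniformly close to them on $C$, and $\mathcal L$ remains surjective.

Define $\Pi:\G\to\G^+\times\E^3$ by $\Pi(FB)=(B,\sym(F))$. Then $\Omega_0=\Pi^{-1}(I,0)$. The map $\Pi$ is a submersion at $I$ and is invariant under left multiplication by $\Omega_0$. So at each $\mu\in\Omega_0$ its derivative is surjective, with kernel $\mu\kk=\kk\mu$. Consequently the smooth map
\[
(\xi',\eta)\longmapsto\Big(\Pi\big(\mu_a(\xi'+\textstyle\sum_l\eta_l\omega_l)\big)\Big)_{a=1}^m
\]
has surjective $\eta$-derivative at $(\xi,0)$. The kernel of this derivative is complemented, since $(\g^+)^{2m}$ is a Hilbert space. The implicit function theorem gives a continuous map $\xi'\mapsto\eta(\xi')$, with $\eta(\xi)=0$, along which all the $\mu_a$ lie in $\Omega_0$.
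\end{proof}

\subsection{A Mergelyan theorem}

\begin{proposition}\label{merg}
Let $(f,\phi)$ be CMC data on an admissible set $S\subset M$ without holes, and let $Z\subset M$ be compact. Then there are CMC immersions $f_k$ of a neighbourhood of $S\cup Z$ such that $(f_k,\partial f_k)\to(f,\phi)$ uniformly on $S$.
\end{proposition}

\begin{proof}
If $S$ is empty, replace it by a point with arbitrary data. Let $D\supset S\cup Z$ be a connected, relatively compact, smoothly bounded open set. Since $S$ has no holes, every component of $\bar D\setminus S$ meets $\partial D$. Hence $\bar D$ is obtained from a regular neighbourhood of $S$ by attaching only $1$-handles. Adding their cores to $S$, we may assume that $S$ is a deformation retract of $D$. The data extend over each new edge: choose a regular $C^1$ curve in $\E^3$ with the required end points and end velocities, and a unit normal field with the required end values. Let $C\subset S$ be a graph onto which $S$ deformation retracts.

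Take $\xi=-i\lambda^{-1}\nu+\xi_+$ from Lemma \ref{gauge}, and a holomorphic $1$-form $\theta$ on $D$ without zeros. The obstruction to lifting $\nu/\theta$ through $q$ lies in $H^1(S,\Z_2)=H^1(D,\Z_2)$. We remove it by multiplying $\theta$ by $\exp\int\omega$, where $\omega$ is a holomorphic form with suitable periods in $2\pi i\Z$. Then
\begin{equation}\label{spin}
\nu=q(s)\,\theta ,
\end{equation}
where $s:S\to\C^2\setminus\{0\}$ is continuous, and holomorphic in $\inn S$.

Approximate $s$ uniformly by holomorphic maps $s_k:D\to\C^2$. The image of $s_k$ has measure zero, so after adding small constants we may assume that $s_k$ omits $0$. The map $\xi_+/\theta$ has compact image in $\g^+$, so its Fourier truncations converge uniformly on $S$. We approximate each of their finitely many coefficients by holomorphic functions on $D$. This gives holomorphic potentials $\xi_k$ on $D$ which converge to $\xi$ uniformly on $S$.

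The corrections of Lemma \ref{periods} take values in $\g^+$ and tend to zero. So we may also assume that the $\xi_k$ have monodromy in $\Omega_0$. Let $\Phi_k$ be the corresponding solutions. Then $f_k=f(p_0)+\sym(\Phi_k)$ is a single-valued CMC immersion of $D$. Every point of $S$ is joined to $p_0$ by a path in $S$ of bounded length, and $\Phi_k\to\Phi$ uniformly along these paths. Continuity of the Iwasawa decomposition and Lemma \ref{dpw} give the required convergence.
\end{proof}

\section{Complete solutions}

\subsection{Increasing the distance to the boundary}
The next lemma puts the boundary of a domain at a definite distance from the interior, while changing the surface very little along $\Gamma$. It is essential that the constant does not depend on the surface.

\begin{lemma}\label{barrier}
Let $L\subset M$ be a compact connected domain with real analytic boundary. Assume that $\partial L$ is transverse to $\Gamma$ and misses its end points, and put $P=\Gamma\cap\partial L$. Let $Z\subset\inn L$ be compact, and let $g$ be a CMC immersion of a neighbourhood of $L$. Suppose that, in the metric induced by $g$ on $L$, every point of $P$ has distance greater than $1$ from $Z$. Then there are CMC immersions $g_k$ of neighbourhoods of $L$ such that:
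\begin{enumerate}
\item $(g_k,\partial g_k)\to(g,\partial g)$ uniformly on $Z\cup(\Gamma\cap L)$;
\item for large $k$, every path in $L$ from $Z$ to $\partial L$ has $g_k$-length at least $c:=e^{-14}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ahlfors \cite{Ahl}, there is a non-constant holomorphic function $h$ on $L$ with $|h|=1$ on $\partial L$. It extends across $\partial L$ by reflection, has no critical point on $\partial L$, and has a zero in $\inn L$. Let $D$ be a thin open neighbourhood of $L$ on which $g$ and $h$ are defined. Let $C\subset\inn L$ be a graph which is a deformation retract of $D$. Take $\Phi=FB$ and $\xi$ for $g$ on $D$ from Lemma \ref{gauge}, and write $\nu=q(s)\theta$ as in \eqref{spin}. With $a=B(0)s$ we have $|\partial g|=|a|^2|\theta|$. Let $V\supset P$ be the relatively open set of points of $L$ at $g$-distance greater than $1$ from $Z$.

\emph{Step 1: the perturbation.} Choose a continuous function $\chi_*:\partial L\to[0,1]$ which vanishes on $P$ and equals $1$ outside $V$. On $\partial L$, let $w_*$ be the positive multiple of $j\bar a$ with $|w_*|^2|\theta|=|\dd h|$. It is orthogonal to $a$ for the Hermitian product $(\cdot,\cdot)$ of $\C^2$.

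The only hole of $\partial L$ in $D$ is $\inn L$. We can therefore approximate, uniformly on $\partial L$, by meromorphic functions on $D$ with a pole only at one chosen zero of $h$. Approximate $\chi_*$ by such a function $\chi$, and subtract a small holomorphic function so that $\chi$ vanishes on $P$. Approximate $B^{-1}w_*$ by a $\C^2$-valued polynomial $u$ in $\lambda$ whose coefficients are such functions. Put $w=Bu$, so that $w$ is close to $w_*$ on $\partial L$ for all $|\lambda|\le1$.

If the approximations are good enough and $r<1$ is close enough to $1$, then the following hold on the collar $A=L\cap\{|h|\ge r\}$:
\begin{gather}
\tfrac12|\dd h|\le|w|^2|\theta|\le2|\dd h|\ \text{ for }|\lambda|\le1,\qquad |(a,w(0))|\le\tfrac12|a||w(0)|,\label{w}\\
|\chi|\le2\ \text{ on }A,\qquad|\chi|\ge\tfrac12\ \text{ on }A\setminus V.\label{chi}
\end{gather}
We may also assume that $A$ misses $Z\cup C$, that $\dd h\ne0$ on $A$, and that $\Gamma\cap A$ consists of short arcs crossing $A$ and ending at $P$. Define
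\[
t_k=\sqrt k\,h^k\chi,\qquad \xi_k=\xi-i\lambda^{-1}\big(q(s+t_ku)-q(s)\big)\theta .
\]
For large $k$, the product $t_ku$ is holomorphic on $D$. It tends to zero uniformly on compact subsets of $\inn L$. It also tends to zero uniformly on $\Gamma\cap A$. Indeed, $|\chi|=O(1-|h|)$ there by transversality, and $\max_{0\le\rho\le1}\sqrt k\,\rho^k(1-\rho)\to0$.

The vector $s+t_ku(0)$ has no zeros on $A$, because $a$ and $w(0)$ are linearly independent by \eqref{w}. For large $k$ it has none on $L\setminus A$ either. So $\xi_k$ is a holomorphic potential near $L$. Let $\tilde\xi_k$ be its correction from Lemma \ref{periods}, and let $\Phi_k=F_kB_k$ be the corresponding solution. Then $g_k=g(p_0)+\sym(\Phi_k)$ is a CMC immersion near $L$. As in Proposition \ref{merg}, $(g_k,\partial g_k,B_k)\to(g,\partial g,B)$ uniformly on $\overline{L\setminus A}\cup(\Gamma\cap L)$. This proves (1).

\emph{Step 2: a bound on the Iwasawa factor.} Fix $|\lambda|=1$ and put $Y=\Phi_k\Phi^{-1}$. Then $\dd Y=Y\Ad_\Phi(\tilde\xi_k-\xi)$. As $F$ and $F_k$ are unitary, $|Y|=|B_kB^{-1}|$. On $A$, by \eqref{w} and \eqref{chi},
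\begin{align*}
|\Ad_\Phi(\tilde\xi_k-\xi)|&\le|q(Bs+t_kw)-q(Bs)||\theta|+o(1)|\dd h|\\
&\le\big(8k|h|^{2k}+O(\sqrt k\,|h|^k)+o(1)\big)|\dd h| ,
\end{align*}
uniformly in $\lambda$. Each point of $A$ is joined to $\{|h|=r\}$ by a segment on which $\arg h$ is constant. The integral of the last expression over this segment is at most $4+o(1)$, and $|Y|\to1$ on $\{|h|=r\}$. By Gronwall's inequality, $|B_kB^{-1}|\le e^5$ on $A$ for large $k$.

By the maximum principle in $\lambda$, the same bound holds at $\lambda=0$. A matrix in $SL(2,\C)$ has the same norm as its inverse. Hence $B_k(0)B(0)^{-1}$ shrinks no vector by more than the factor $e^{-5}$.

\emph{Step 3: lengths.} By Lemma \ref{dpw}, Step 2 and \eqref{w}, we have on $A$
\begin{align*}
|\partial g_k|&=|B_k(0)(s+t_ku(0))|^2|\theta|\ \ge\ e^{-10}|a+t_kw(0)|^2|\theta|\\
&\ge\tfrac12e^{-10}\big(|a|^2+|t_k|^2|w(0)|^2\big)|\theta|\\
&\ge\tfrac12e^{-10}\big(|\partial g|+\tfrac12k|h|^{2k}|\chi|^2|\dd h|\big).
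\end{align*}
On $L\setminus A$ we have $|\partial g_k|\ge\frac12|\partial g|$ for large $k$. So a path from $Z$ to $\partial L$ which meets $V$ has $g_k$-length at least $\frac12e^{-10}>c$. A path which avoids $V$ crosses $A$ inside $A\setminus V$. By \eqref{chi}, its length is at least
\[
\frac{e^{-10}}{16}\int_r^1k\rho^{2k}\,\dd\rho .
\]
This tends to $e^{-10}/32>c$, which proves (2).
\end{proof}

We also need to continue perturbed data along the rest of $\Gamma$.

\begin{lemma}\label{patch}
Let $(f,\phi)$ be Bj\"orling data on $\Gamma$, and let $\Gamma_1\subset\Gamma$ be a finite union of compact arcs and circles. Suppose that Bj\"orling data $(f_k,\phi_k)$ on $\Gamma_1$ converge uniformly to $(f,\phi)$. For large $k$, they extend to Bj\"orling data on $\Gamma$ which converge uniformly to $(f,\phi)$ and equal $(f,\phi)$ outside a fixed compact set.
\end{lemma}

\begin{proof}
Let $x\ge0$ parameterize a short arc of $\Gamma$ leaving $\Gamma_1$. Let $\rho$ be a cut-off function on this arc, equal to $1$ near $0$. Put
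\[
f_k(x)=f(x)+\rho(x)\big((f_k-f)(0)+x\,(f_k'-f')(0)\big).
\]
For $n_k$, take the component of $n+\rho\,(n_k-n)(0)$ orthogonal to $f_k'$, normalized to unit length.
\end{proof}

\subsection{The global theorem}
Call a smoothly bounded compact domain $K\subset M$ \emph{adapted} if $\partial K$ is transverse to $\Gamma$ and misses its end points, and $K\cup\Gamma$ has no holes. We allow $K$ to be disconnected, and we allow $K$ or $\Gamma$ to be empty. Problem \ref{prob} is the case $K=\emptyset$ of the following theorem.

\begin{theorem}\label{main}
Let $M$ and $\Gamma$ be as in Problem \ref{prob}, and let $K$ be adapted. Let $(f_0,\phi)$ be CMC data on $K\cup\Gamma$, and let $\epsilon:M\to(0,1]$ be continuous. Then:
\begin{enumerate}
\item There is a CMC immersion $f:M\to\E^3$ such that
\begin{equation}\label{approx}
|f-f_0|<\epsilon,\qquad|\partial f-\phi|<\epsilon|\phi|\qquad\text{on }K\cup\Gamma.
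\end{equation}
\item The immersion $f$ can be chosen complete if and only if $f_0$ has infinite length along every divergent path in $\Gamma$.
\end{enumerate}
If $\Gamma$ is any curve with a hole, there are smooth Bj\"orling data on $\Gamma$, and an $\epsilon$, for which no CMC immersion of $M$ satisfies \eqref{approx} on $\Gamma$.
\end{theorem}

\begin{proof}
We refer to the condition in (2) as the \emph{length condition}. It is necessary for completeness, since \eqref{approx} gives $|\partial f|<2|\phi|$ on $\Gamma$.

\emph{The inductive step.} Let $Z\subset M$ be compact, and let $\delta$ be a positive continuous function. We claim that there are an adapted domain $L$, with $K\cup Z\subset\inn L$, and CMC data $(f_1,\phi_1)$ on $L\cup\Gamma$, such that:
\begin{itemize}
\item[(a)] $|f_1-f_0|<\delta$ and $|\phi_1-\phi|<\delta|\phi|$ on $K\cup\Gamma$, and the two sets of data agree outside a compact set;
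\item[(b)] under the length condition, every path in $L$ from $K$ to $\partial L$ has $f_1$-length at least $c$.
\end{itemize}

Choose a compact connected smoothly bounded domain $X_0$ with $K\cup Z\subset\inn X_0$, whose boundary is transverse to $\Gamma$ and misses its end points. A hole of $X_0\cup\Gamma$ whose closure missed $X_0$ would be a hole of $K\cup\Gamma$. So each hole of $X_0\cup\Gamma$ borders one of the finitely many components of $\partial X_0\setminus\Gamma$, and there are finitely many holes.

Add to $X_0$ the closures of these holes, and all relatively compact components of $\Gamma\setminus X_0$ which end on $\partial X_0$. The other components of $\Gamma\setminus X_0$ which end on $\partial X_0$ are finitely many divergent rays. Add an initial segment of each ray, of $f_0$-length greater than $2$ if the length condition holds. The resulting set $X$ is compact and connected, and $X\cup\Gamma$ has no holes.

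Let $U$ be a relatively compact neighbourhood of $X$. Let $\Gamma_1\subset\Gamma$ be a finite union of compact arcs and circles containing $\Gamma\cap\bar U$. The set $K\cup\Gamma_1$ is admissible. It has no holes, since removing $\Gamma$ from such a hole would leave a hole of $K\cup\Gamma$. Proposition \ref{merg} gives a CMC immersion $g$ near $\bar U\cup\Gamma_1$ which is as close as we wish to the data on $K\cup\Gamma_1$. By Lemma \ref{patch}, we can continue $(g,\partial g)$ from $\Gamma_1$ to all of $\Gamma$ so that (a) holds.

Now let $L\subset U$ be a thin regular neighbourhood of $X$ with real analytic boundary. Choose it so that $\partial L$ meets $\Gamma$ transversally, once on each ray and nowhere else. Passing from $X$ to $L$ only removes a relatively compact collar from the components of $M\setminus(X\cup\Gamma)$, so $L$ is adapted. If the length condition fails, the claim is proved.

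Suppose that it holds. We may assume that the segments have $g$-length greater than $2$. A path in $L$ from $X_0$ to $\Gamma\cap\partial L$ must run along the thin strip around one of them. So, for $L$ thin enough, the distance between these two sets in $L$ exceeds $1$. Apply Lemma \ref{barrier}, with $X_0$ as the compact set, and continue $(g_k,\partial g_k)$ from $\Gamma\cap L$ to $\Gamma$ by Lemma \ref{patch}. For large $k$, both (a) and (b) hold. This proves the claim.

\emph{Items (1) and (2).} By (a), the length condition passes to the new data. Apply the claim repeatedly, with $\delta_m=2^{-m-3}\epsilon$ for $m\ge0$. We obtain adapted domains $K=K_0\subset K_1\subset\cdots$ exhausting $M$, and CMC data $(f_m,\phi_m)$ on $K_m\cup\Gamma$. Since $\sum\delta_m=\epsilon/4$, the $f_m$ converge in $C^1$ on compact sets. The limit $f$ satisfies \eqref{approx}, and
\[
|\partial f|\ge\tfrac34|\partial f_m|\qquad\text{on }K_m .
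\]
So $f$ is a conformal immersion. It is a $C^1$ weak solution of $f_{xx}+f_{yy}=4f_x\times f_y$, hence smooth and CMC by elliptic regularity.

A divergent path crosses all but finitely many of the shells $K_{m+1}\setminus\inn K_m$. Under the length condition, each crossing has $f$-length at least $3c/4$, by (b). Hence $f$ is complete.

\emph{Curves with holes.} Let $W$ be a hole of $\Gamma$. Then $\bar W$ is a compact domain, bounded by $m\ge1$ closed components of $\Gamma$. For any CMC immersion $f$, the flux form $(N+2f)\times\dd f$ is closed, because its derivative is $(4f_x\times f_y-f_{xx}-f_{yy})\,\dd x\wedge\dd y$. So its integral over $\partial\bar W$ vanishes.

Let $f_0$ map each oriented component of $\partial\bar W$ onto the positively oriented unit circle in the $x_1x_2$-plane, with $n=e_3$. Choose any data on the rest of $\Gamma$. Then
\[
\int_{\partial\bar W}(n+2f_0)\times\dd f_0=4\pi m\,e_3\neq0 .
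\]
The integral depends continuously on $(f_0,\phi)$, so \eqref{approx} is impossible for small $\epsilon$.
\end{proof}

\section{Applications and examples}

We return to an arbitrary mean curvature $H\ne0$. Taking $\Gamma=\emptyset$ in Theorem \ref{main} gives the following.

\begin{corollary}
Every open Riemann surface $M$ admits a complete conformal CMC $H$ immersion into $\E^3$. Moreover, let $K\subset M$ be a smoothly bounded compact domain without holes. Then every conformal CMC $H$ immersion of a neighbourhood of $K$ is a $C^1$ limit on $K$ of complete conformal CMC $H$ immersions of $M$.
\end{corollary}

Taking $(M,\Gamma)=(\C,\R)$ or $(\C\setminus\{0\},\mathbb S^1)$ gives the two basic cases of Bj\"orling's problem.

\begin{corollary}\label{entire}
Bj\"orling data on $\R$ can be approximated, with any positive continuous error function, by conformal CMC $H$ immersions of $\C$. These can be chosen complete if both ends of the curve have infinite length. Bj\"orling data on $\mathbb S^1$ can be approximated uniformly by complete conformal CMC $H$ immersions of $\C\setminus\{0\}$.
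\end{corollary}

The error cannot be taken to be zero, even for analytic data.

\begin{example}\label{ex2}
Let $f_0(x)=(2x,0,0)$, and let $n$ rotate about this line through the angle $\arctan x$. By \cite[Theorem 4.1]{BD}, the exact solution has Hopf differential
\[
\Big(-\frac{i}{1+z^2}-2H\Big)\dd z^2 .
\]
This has poles at $\pm i$, so there is no exact solution on $\C$. By Corollary \ref{entire}, there are nevertheless complete conformal CMC $H$ immersions of $\C$ which approach these data at any prescribed rate as $|x|\to\infty$.
\end{example}

Every open Riemann surface admits a \emph{proper} conformal minimal immersion into $\E^3$ \cite{AL}. The proof keeps one coordinate function fixed during the approximation, and we have no substitute for this when $H\ne0$. Whether $f$ in Theorem \ref{main} can be chosen proper whenever $f_0$ is proper is not settled here.

\end{document}
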